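\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\Lf}{\mathcal{L}}
\newcommand{\Rf}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Pizza forces reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A central hyperplane arrangement shares a convex body fairly if the alternating sum of the volumes of the slices is zero wherever in the body the arrangement is centered. The pizza theorems produce such pairs from reflection groups. We prove converse theorems. In the plane we classify all fair pairs, with no symmetry or smoothness assumption. In particular, for $k\geq2$, a convex body is shared fairly by $2k$ equally spaced lines if and only if it has the corresponding dihedral symmetry, and no convex body is shared fairly by an odd number of lines. In every dimension, and for every finite group $G$, we classify the arrangements that share all $G$-stable convex bodies fairly. An irreducible one of rank at least three must be a Coxeter arrangement whose Coxeter group contains $-\id$ and lies in $G$. We also determine all weighted pizza theorems for $G$. They form a space isomorphic to the top cohomology of the complexified complement of the mirrors of $G$, and they exist for every essential Coxeter group. The main ingredients are the complex dynamics of polynomial maps of the plane and the Fourier transform.
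\end{abstract}

\maketitle

\section{Introduction}

Two friends cut a circular pizza along $2k\geq4$ equally spaced lines through an arbitrary point of the pizza and take alternate slices. By a theorem of Goldberg~\cite{Gol}, they receive the same area. Proofs by dissection were found by Carter and Wagon~\cite{CW} and by Frederickson~\cite{Fred}, and Mabry and Deiermann~\cite{MD} determined who gains when the number of lines is odd.

Now let $\Hf$ be a central hyperplane arrangement in an $n$-dimensional real vector space $V$. Give its chambers $T$ signs $(-1)^T$ so that adjacent chambers have opposite signs. The \emph{pizza quantity} of a convex body $K$ is $P(\Hf,K)=\sum_T(-1)^T\Vol(T\cap K)$. We say that $\Hf$ \emph{shares $K$ fairly} if
\[P(\Hf,K+a)=0\quad\text{for every $a\in V$ such that $0\in K+a$.}\]
The following $n$-dimensional pizza theorem is~\cite[Theorem~1.2]{EMR1}. It was lifted to an identity in a dissection group in~\cite{EMR2}.

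\begin{theorem}[Ehrenborg--Morel--Readdy]\label{thm_EMR}
Let $\Hf$ be a Coxeter arrangement whose Coxeter group $W$ contains $-\id_V$, and let $K$ be a $W$-stable convex body. If $\Hf$ is not of type $A_1^n$, then $\Hf$ shares $K$ fairly. If $\Hf$ consists of the coordinate hyperplanes, then $P(\Hf,K+a)=\pm2^na_1\cdots a_n$ whenever $0\in K+a$.
\end{theorem}

Later work has considered balls cut by the other Coxeter arrangements~\cite{Ehr} and sharing among more people~\cite{E4}. These results all start from a symmetric pizza and a symmetric cutter. It is pointed out in~\cite{EMR2} that the proof uses nothing about the shape of a convex pizza except its symmetry, and~\cite{EMR1} develops a theory of ``even'' arrangements and ``sufficiently symmetric'' sets in order to go beyond the Coxeter case. This raises the question of which pizzas and which cutters satisfy the pizza theorem. To our knowledge, no converse was known, even for four lines in the plane.

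Our first theorem answers this question for all planar convex bodies. In a Euclidean plane, describe an arrangement of $r$ lines by their angles $0\leq\theta_1<\cdots<\theta_r<\pi$ with a fixed axis. For even $r$ we consider the two conditions
\begin{align}
\textstyle\sum_{j=1}^r(-1)^j\theta_j&=\pi/2,\label{eq_balanced}\\
\textstyle\sum_{j=1}^r(-1)^je^{2i\theta_j}&=0.\label{eq_moment}
\end{align}
The first says that the positive and the negative chambers have the same total angle. Note that fairness itself does not depend on the choice of an inner product.

\begin{theorem}[Converse pizza theorem in the plane]\label{thm_plane}
Let $K$ be a planar convex body with centroid $0$, and let $\Hf$ be an arrangement of $r\geq1$ lines. Then $\Hf$ shares $K$ fairly if and only if $r$ is even and there is an inner product for which:
\begin{itemize}
\item[(a)] for every line $L\in\Hf$, the body $K$ is stable by the orthogonal reflection in $L^\perp$;
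\item[(b)] conditions \eqref{eq_balanced} and \eqref{eq_moment} hold.
\end{itemize}
In particular, for $k\geq2$, the Coxeter arrangement of type $I_2(2k)$ shares $K$ fairly if and only if $K$ is stable by its Coxeter group.
\end{theorem}

In higher dimensions we determine all statements of the form of Theorem~\ref{thm_EMR}. We allow any arrangement and any finite group, with no relation assumed between them. Here is the irreducible case.

\begin{theorem}[Converse pizza theorem; see Theorem~\ref{thm_arr}]\label{thm_intro_arr}
Let $G$ be a finite subgroup of $O(V)$, where $\dim V\geq3$, and let $\Hf$ be an arrangement that is not a product. Then $\Hf$ shares every $G$-stable convex body fairly if and only if $\Hf$ is a Coxeter arrangement whose Coxeter group contains $-\id_V$ and is contained in $G$.
\end{theorem}

We deduce this from a linear statement, in which the signs $(-1)^T$ are replaced by any bounded function that is constant on rays.

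\begin{theorem}[Weighted pizza theorems; see Theorem~\ref{thm_weights}]\label{thm_intro_weights}
Let $G$ be a finite subgroup of $O(V)$, and let $M\subset V\otimes\C$ be the complement of the mirrors of the reflections in $G$. Consider the bounded measurable functions $f$, constant on rays, such that for every $a$ the integral $\int_{K+a}f$ is the same for all $G$-stable convex bodies $K$ with $0\in K+a$. Up to null sets these functions are piecewise constant, and they form a vector space isomorphic to $H^n(M;\C)$.
\end{theorem}

Thus there is no weighted pizza theorem unless the reflections of $G$ have full rank. When they do, the number of independent ones is the product of the exponents. This includes the types $A_n$, $D_{2m+1}$ and $E_6$ that Theorem~\ref{thm_EMR} leaves out; see Remark~\ref{rem_descent} for an example.

The proof of Theorem~\ref{thm_plane} goes as follows. Differentiating the pizza quantity shows that the midpoints of the chords of $K$ parallel to a line of $\Hf$ lie on the graph of a polynomial. Reversing these chords is then a polynomial involution that preserves $K$. If one of these involutions is not affine, then at least three are not, and they generate a large group of maps of H\'enon type. We rule this out by comparing the dynamics of the group on the boundary of $K$ and on $\C^2$. For Theorem~\ref{thm_intro_weights}, we show that the Fourier transform of $f$ is generically a rational function with logarithmic poles along the mirrors.

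Section~\ref{sec_review} fixes the notation. Section~\ref{sec_plane} treats the plane, Section~\ref{sec_weights} the weighted theorems and Section~\ref{sec_arr} arrangements in higher dimensions. Section~\ref{sec_inv} contains the result on polynomial involutions that is used in Section~\ref{sec_plane}.

We leave two questions open:
\begin{itemize}
\item[(1)] Let $\Hf$ be an irreducible Coxeter arrangement of rank at least $3$ with $-\id\in W$. Is every convex body that it shares fairly a translate of a $W$-stable body? Theorem~\ref{thm_intro_arr} concerns all the bodies with a given symmetry, and does not answer this question about a single body.
\item[(2)] What replaces Theorem~\ref{thm_intro_arr} for infinite compact groups? The list must grow, since by~\cite[Theorem~1.1]{EMR1} the arrangement of type $A_4$ shares the ball fairly.
\end{itemize}

\section{Review of pseudo-root systems and of the pizza quantity}\label{sec_review}

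Let $V$ be an $n$-dimensional real vector space with an inner product $(\cdot,\cdot)$. A \emph{convex body} is a compact convex set with nonempty interior. We write $s_\alpha$ for the orthogonal reflection in $\alpha^\perp$. A \emph{pseudo-root system} is a finite set $\Phi$ of unit vectors that is stable by $s_\alpha$ for all $\alpha\in\Phi$. The \emph{pseudo-roots} of a finite group $G\subset O(V)$ are the unit vectors $\alpha$ with $s_\alpha\in G$. The \emph{lines} of a set of unit vectors are the lines spanned by its elements. Such a set is \emph{connected} if it is not the union of two nonempty orthogonal subsets.

We use the classification of finite reflection groups~\cite[Chapter~2]{Hum}. The lines of a pseudo-root system that lie in a given plane are equally spaced. If there are $m\geq2$ of them, then $m$ is even if and only if two of them are perpendicular. If the system is irreducible of rank at least $3$, then $m\leq5$.

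A \emph{weight} is a bounded Borel function $f:V\to\C$ with $f(tx)=f(x)$ for $t>0$. Weights that agree almost everywhere are identified, and we put $P(f,L)=\int_Lf$. An arrangement $\Hf$ defines the weight $f_\Hf$ equal to $(-1)^T$ on each chamber $T$.

Suppose that $f$ is constant on the chambers of some arrangement, and let $\alpha$ be a unit vector. The \emph{jump} of $f$ across $\alpha^\perp$ is the weight $y\mapsto\lim_{t\to0^+}(f(y+t\alpha)-f(y-t\alpha))$ on $\alpha^\perp$. Let $\Psi=-\Psi$ be the set of unit normals of $\Hf$. For $\alpha\in\Psi$, put
\[\Psi_\alpha=\{\beta\in\alpha^\perp:\|\beta\|=1\text{ and $\R\alpha+\R\beta$ contains an even number of lines of }\Psi\}.\]
The arrangement $\Hf_\alpha$ in $\alpha^\perp$ with normals $\Psi_\alpha$ is the \emph{even restricted arrangement} of~\cite[Section~3]{EMR1}. As $f_\Hf$ is the sign of a product of linear forms, its jump across $\alpha^\perp$ is $\pm2f_{\Hf_\alpha}$.

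Finally, for a basis $\sigma=(\alpha_1,\dots,\alpha_n)$ of $V$, define the rational function
\[R_\sigma(\xi)=\frac{|\det(\alpha_1,\dots,\alpha_n)|}{(\alpha_1,\xi)\cdots(\alpha_n,\xi)}.\]
Let $\Rf(\Phi)$ be the complex span of the $R_\sigma$ for the bases $\sigma$ contained in $\Phi$, and let $M$ be the complement of the complexified mirrors. By Brieskorn's theorem~\cite{Bri}, the map $R\mapsto R\,d\xi_1\wedge\cdots\wedge d\xi_n$ induces an isomorphism from $\Rf(\Phi)$ to $H^n(M;\C)$. The dimension of this space is the product of the exponents if $\Phi$ spans $V$, and is zero otherwise.

\section{The converse of the two-dimensional pizza theorem}\label{sec_plane}

In this section $V=\C$ is the Euclidean plane. We prove Theorem~\ref{thm_plane} after three lemmas.

For $1\leq j\leq r$, put $u_j=e^{i\theta_j}$, $n_j=iu_j$, $s_j(x)=(x,u_j)$ and $t_j(x)=(x,n_j)$. Let $\theta_{j+r}=\theta_j+\pi$, and choose the signs so that $f_\Hf=(-1)^{j+1}$ between the angles $\theta_j$ and $\theta_{j+1}$. For each $j\leq r$ we can write
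\[K=\{x:t_j(x)\in I_j,\ \psi_j^-(t_j(x))\leq s_j(x)\leq\psi_j^+(t_j(x))\},\]
where $\psi_j^+$ and $-\psi_j^-$ are continuous concave functions on a compact interval $I_j$. The functions $M_j=(\psi_j^++\psi_j^-)/2$ and $\ell_j=\psi_j^+-\psi_j^-$ give the midpoints and the lengths of the chords parallel to $u_j$. Fairness means that the continuous function $F(b)=P(\Hf,K-b)$ vanishes on $K$.

The first lemma is the planar case of the recursion in~\cite[Section~3]{EMR1}.

\begin{lemma}\label{lem_grad}
On the interior of $K$ we have
\[\nabla F=4\sum_{j=1}^r(-1)^j\big(M_j(t_j)-s_j\big)n_j\ \text{ if $r$ is even,}\qquad
\nabla F=2\sum_{j=1}^r(-1)^j\ell_j(t_j)\,n_j\ \text{ if $r$ is odd.}\]
\end{lemma}

\begin{proof}
Crossing the ray of angle $\theta_j$ counterclockwise changes $f_\Hf$ by $-2(-1)^j$. Differentiating $F(b)=\int_Kf_\Hf(x-b)\,dx$ in the sense of distributions therefore gives
\[\nabla F(b)=2\sum_{j=1}^r(-1)^j\big(\rho_j^+(b)-(-1)^r\rho_j^-(b)\big)n_j,\]
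where $\rho_j^\pm(b)$ is the length of $K\cap(b\pm\R_{\geq0}u_j)$. On $K$ these lengths are the continuous functions $\rho_j^+=\psi_j^+(t_j)-s_j$ and $\rho_j^-=s_j-\psi_j^-(t_j)$.
\end{proof}

The next proof is a standard argument on ridge functions; see~\cite{Pin}.

\begin{lemma}\label{lem_ridge}
Suppose that $\Hf$ shares $K$ fairly. If $r$ is odd, then every $\ell_j$ is a polynomial. If $r$ is even, then every $M_j$ is a polynomial, and the number of $j$ with $\deg M_j\geq2$ is zero or at least three.
\end{lemma}

\begin{proof}
Let $N_j$ be a primitive of $2(-1)^j\ell_j$ if $r$ is odd, and of $4(-1)^jM_j$ if $r$ is even. By Lemma~\ref{lem_grad}, the sum $\sum_jN_j(t_j)$ is a polynomial of degree at most $2$ on the interior of $K$. Fix $j$ and apply the operator $\prod_{k\neq j}\partial_{u_k}$, in the sense of distributions. It kills $N_k(t_k)$ for $k\neq j$ and turns $N_j(t_j)$ into a nonzero multiple of $N_j^{(r-1)}(t_j)$. Hence $N_j$ is a polynomial.

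If the largest degree $d$ of the $N_j$ is at least $3$, then their terms of degree $d$ give a nontrivial relation $\sum c_jt_j^d=0$. Any two of the $t_j^d$ are linearly independent, so this relation has at least three terms.
\end{proof}

\begin{lemma}\label{lem_sym}
Suppose that $r$ is even and that $K$ is stable by the reflection in $L^\perp$ for every $L\in\Hf$. Then for $b\in K$ we have
\[F(b)=\frac{\Vol(K)}{\pi}\Big(2\sum_{j=1}^r(-1)^j\theta_j-\pi\Big)+\operatorname{Im}\Big(\bar b^{\,2}\sum_{j=1}^r(-1)^je^{2i\theta_j}\Big).\]
\end{lemma}

\begin{proof}
All the $M_j$ vanish, and $s_j(b)n_j=\frac i2(b+\bar be^{2i\theta_j})$. By Lemma~\ref{lem_grad} the two sides have the same gradient, so it is enough to compute $F(0)$. The origin is the centroid of $K$, being the only point fixed by all the reflections. Let $\rho$ be the radial function of $K$ and put $\lambda(\theta)=(\rho(\theta)^2+\rho(\theta+\pi)^2)/2$. Then $F(0)=\int_0^\pi f_\Hf(e^{i\theta})\lambda(\theta)\,d\theta$.

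The function $\lambda$ has period $\pi$ and mean $\bar\lambda=\Vol(K)/\pi$, and $\lambda(2\theta_j-\theta)=\lambda(\theta)$. Let $\Lambda$ be the primitive of $\lambda-\bar\lambda$ that has mean zero. Then $\theta\mapsto-\Lambda(2\theta_j-\theta)$ is also such a primitive, so it equals $\Lambda$, and $\Lambda(\theta_j)=0$ for all $j$. We may therefore replace $\lambda$ by $\bar\lambda$ in the integral, which gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_plane}]
The conditions are sufficient by Lemma~\ref{lem_sym}. Assume now that $\Hf$ shares $K$ fairly.

Suppose that $r$ is odd. By Lemma~\ref{lem_ridge}, the concave functions $\psi_j^+$ and $-\psi_j^-$ add up to a polynomial. Their derivatives are nonincreasing and have a continuous bounded sum, so each derivative is continuous and bounded on the interior of $I_j$. Call a boundary point a \emph{corner} if it lies on several supporting lines. By boundedness, the point $p$ of the graph of $\psi_1^+$ above an endpoint of $I_1$ is a corner. By continuity, no corner lies above the interior of any $I_j$. Hence none of the lines $p+\R u_j$ meets the interior of $K$. Then $F(p)=\pm\Vol(K)$, a contradiction.

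So $r$ is even. The map
\[\tau_j(x)=x+2\big(M_j(t_j(x))-s_j(x)\big)u_j\]
is polynomial and reverses each chord parallel to $u_j$, so $\tau_j(K)=K$. By Theorem~\ref{thm_inv} below, at most two of the $M_j$ have degree at least $2$, and then by Lemma~\ref{lem_ridge} none does. The $\tau_j$ are therefore affine. They fix the centroid, so $\tau_j$ is a linear reflection that negates $u_j$. The linear maps preserving $K$ form a compact group, which preserves an inner product. For this inner product (a) holds, and Lemma~\ref{lem_sym} gives (b).

Finally, let $\Hf$ be of type $I_2(2k)$, with $k\geq 2$, for the standard inner product. After a rotation, the numbers $\zeta_j=u_j^2$ are the $2k$th roots of unity, and $(-1)^j=-\zeta_j^k$. Up to a factor, any other Euclidean norm is $|z+c\bar z|$ with $|c|<1$. For this norm $\zeta_j$ is replaced by
\[\frac{\zeta_j+c}{1+\bar c\zeta_j}=c+(1-|c|^2)\sum_{m\geq1}(-\bar c)^{m-1}\zeta_j^m.\]
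Up to sign, the sum in \eqref{eq_moment} becomes $2k(1-|c|^2)(-\bar c)^{k-1}/(1-\bar c^{\,2k})$. So (b) holds exactly when $c=0$. In that case the lines $L^\perp$ are the lines of $\Hf$, and (a) says that $K$ is stable by the Coxeter group.
\end{proof}

\begin{remark}
There are fair cutters in the plane whose lines are not equally spaced. The eight lines with angles $j\pi/12$, for $j=0,1,2,4,6,7,8,10$, satisfy \eqref{eq_balanced} and \eqref{eq_moment}. They share fairly every convex body that is stable by the dihedral group of type $I_2(12)$. Hence Theorem~\ref{thm_intro_arr} needs the hypothesis $\dim V\geq3$.
\end{remark}

\section{The weighted pizza theorems}\label{sec_weights}

Let $G\subset O(V)$ be a finite group, let $\Phi$ be its set of pseudo-roots, and let $W\subset G$ be the Coxeter group of $\Phi$.

\begin{definition}
A weight $f$ is \emph{$G$-admissible} if, for every $a\in V$, the number $P(f,K+a)$ is the same for all $G$-stable convex bodies $K$ such that $0\in K+a$. We denote by $\Lf(G)$ the space of these weights.
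\end{definition}

Let $\sigma=(\alpha_1,\dots,\alpha_n)$ be a basis contained in $\Phi$. For $\epsilon\in\{\pm1\}^n$, let $C_{\epsilon\sigma}$ be the cone generated by the vectors $\epsilon_j\alpha_j$. Let $\gamma_{\epsilon\sigma}$ be the probability that a standard Gaussian vector has a positive inner product with all these generators. We put
\[f_\sigma=\sum_{\epsilon\in\{\pm1\}^n}\epsilon_1\cdots\epsilon_n\,\gamma_{\epsilon\sigma}\,\one_{C_{\epsilon\sigma}}.\]
Together with Brieskorn's theorem, the next result implies Theorem~\ref{thm_intro_weights}.

\begin{theorem}\label{thm_weights}
The weights $f_\sigma$ are $G$-admissible and span $\Lf(G)$. There is an isomorphism $f\mapsto R_f$ from $\Lf(G)$ to $\Rf(\Phi)$ that sends $f_\sigma$ to $R_\sigma$. If $f\in\Lf(G)$ and $K$ is a $G$-stable convex body with $0\in K+a$, then for generic $\xi\in V$ we have
\begin{equation}\label{eq_value}
P(f,K+a)=\frac{1}{n!\,|G|}\sum_{g\in G}(a,g\xi)^nR_f(g\xi).
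\end{equation}
\end{theorem}

The proof is given after four lemmas. For a weight $f$ and $b\in V$, put
\[\Pi_b=\conv(Gb),\qquad S_b(x)=\sum_{g\in G}f(gx-b).\]
If $K$ is $G$-stable, then $|G|\,P(f,K-b)=\int_KS_b$.

\begin{lemma}\label{lem_fold}
The weight $f$ is $G$-admissible if and only if, for every $b$, the function $S_b$ vanishes almost everywhere outside $\Pi_b$.
\end{lemma}

\begin{proof}
The condition is sufficient because a $G$-stable convex set containing $b$ contains $\Pi_b$. Conversely, let $f$ be admissible. Letting $K$ shrink to $\Pi_b$ shows that $\int_{K\setminus\Pi_b}S_b=0$ for every $G$-stable compact convex set $K$ containing $b$. Fix a large ball $B$ centered at $0$. The sets $K\setminus\Pi_b$ with $K\subset B$ are closed under intersection. By the $\pi$-$\lambda$ theorem, $S_b$ has integral zero over every set of the $\sigma$-algebra that they generate on $B\setminus\Pi_b$.

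For $\xi\in V$, let $\phi_\xi(x)$ be the maximum of $(\cdot,\xi)$ on $Gx\cup Gb$. This function is convex, $G$-invariant and minimal at $b$, so it is measurable for that $\sigma$-algebra. The numbers $\phi_\xi(x)$ determine $\conv(Gx\cup Gb)$, and for $x\notin\Pi_b$ the vertices of this polytope outside $\Pi_b$ form the orbit of $x$. So the continuous functions $\phi_\xi$ separate the orbits in $B\setminus\Pi_b$, and the $\sigma$-algebra contains all $G$-stable Borel sets. Since $S_b$ is $G$-invariant, it vanishes almost everywhere on $B\setminus\Pi_b$.
\end{proof}

The next proof uses the polarized cones of Lawrence~\cite{Law} and Varchenko~\cite{Var}, and a cancellation across walls that is familiar from Duistermaat--Heckman theory~\cite{GLS}.

\begin{lemma}\label{lem_exist}
Each weight $f_\sigma$ is $G$-admissible.
\end{lemma}

\begin{proof}
We may assume that $G=W$. For $\xi$ outside the mirrors, let $h^\xi_\sigma=\epsilon_1\cdots\epsilon_n\one_{C_{\epsilon\sigma}}$, where $\epsilon_j=\sgn(\alpha_j,\xi)$, and let
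\[D^\xi(x)=\sum_{v\in W}h^\xi_{v\sigma}(x-vb).\]
The chambers of $W$ are congruent, so $f_\sigma$ is the average of $h_\sigma^\xi$ over an orbit of vectors $\xi$. Hence $S_b$ is the average of $D^\xi$ over this orbit. The function $D^\xi$ vanishes outside the half-space $(x,\xi)\geq\min_v(vb,\xi)$, and countably many of these half-spaces have intersection $\Pi_b$. By Lemma~\ref{lem_fold}, it suffices to prove that $D^\xi$ is independent of $\xi$, up to null sets.

Let $\xi$ and $\xi'$ lie in adjacent chambers, separated by $\beta^\perp$, with $\beta\in\Phi$ and $(\beta,\xi)>0$. Let $\xi_0$ be a generic point of their common wall. The term of index $v$ changes only if $v\alpha_k=\eta\beta$ for some $k$ and some sign $\eta$. Its contribution to $D^\xi-D^{\xi'}$ is then $\eta\prod_{j\neq k}\epsilon_j$ times the indicator function of
\[vb+\R\beta+\sum_{j\neq k}\R_{\geq0}\,\epsilon_jv\alpha_j,\qquad\text{where }\epsilon_j=\sgn(v\alpha_j,\xi_0).\]
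Replacing $v$ by $s_\beta v$ negates $\eta$, and changes neither the $\epsilon_j$ nor this set. So the contributions cancel in pairs.
\end{proof}

We write $\hat f(\xi)=\int f(x)e^{-i(x,\xi)}dx$ for the Fourier transform of a tempered distribution. Given a subspace $X\subset V$, write $\xi=\xi'+\xi''$ with $\xi'\in X^\perp$ and $\xi''\in X$. For a rational function $R$, let $\ord_XR$ be the order at $t=0$ of $R(t\xi'+\xi'')$, for generic $\xi$.

\begin{lemma}\label{lem_fourier}
Let $f\in\Lf(G)$. On the set of vectors with trivial stabilizer in $G$, the distribution $i^n\hat f$ is a rational function $R_f$. It has the following properties:
\begin{itemize}
\item[(i)] it is homogeneous of degree $-n$, and its poles lie on the mirrors of $W$;
\item[(ii)] $\ord_XR_f\geq-\operatorname{codim}X$ for every subspace $X$;
\item[(iii)] equation \eqref{eq_value} holds;
\item[(iv)] if $R_f=0$, then $f=0$.
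\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_fold}, the function $\hat S_b$ is entire. For $t>0$ we have $S_{tb}(x)=S_b(x/t)$, whence
\begin{equation}\label{eq_fourier}
\sum_{g\in G}e^{-it(b,g\xi)}\hat f(g\xi)=t^n\hat S_b(t\xi).
\end{equation}
Comparing Taylor coefficients at $t=0$ shows that the distribution $\sum_g(b,g\xi)^k\hat f(g\xi)$ is a polynomial for every $k\geq0$. Powers of linear forms span all polynomials, so $\sum_gp(g\xi)\hat f(g\xi)$ is a polynomial for every polynomial $p$.

Let $\xi_0\in V\otimes\C$ have trivial stabilizer. Choose polynomials $p_1,\dots,p_{|G|}$ such that $\Delta(\xi)=\det(p_j(g\xi))_{j,g}$ does not vanish at $\xi_0$. By Cramer's rule, $A=i^n\Delta\hat f$ is a polynomial. Another choice gives a pair with $\Delta'A=\Delta A'$, so $R_f=A/\Delta$ does not depend on the choices. It is regular at every point with trivial stabilizer. The remaining points form a union of subspaces, and the hyperplanes among them are the mirrors. Since $f$ is homogeneous of degree $0$, this proves (i).

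For (ii) we may assume that $R_f\neq0$. Let $m=\ord_XR_f$ and $k=\operatorname{codim}X$. Let $A_0(\xi)$ and $\Delta_0(\xi)$ be the lowest nonzero coefficients of $A(t\xi'+\xi'')$ and $\Delta(t\xi'+\xi'')$ as polynomials in $t$. Choose a test function $\chi$, with compact support on which $\Delta_0\neq0$, such that $c=\int\chi A_0/\Delta_0\neq0$. Put $\chi_t(\xi)=\chi(\xi'/t+\xi'')$. For small $t>0$ the polynomial $\Delta$ does not vanish on the support of $\chi_t$, and
\[\langle i^n\hat f,\chi_t\rangle=t^k\int R_f(t\xi'+\xi'')\chi(\xi)\,d\xi=t^{k+m}(c+o(1)).\]
The left side is bounded by $\|f\|_\infty\|\hat\chi_t\|_1=\|f\|_\infty\|\hat\chi\|_1$. Hence $k+m\geq0$.

For (iii), take the coefficient of $t^n$ in \eqref{eq_fourier} with $b=-a$, and use $\hat S_b(0)=|G|\,P(f,K+a)$.

If $R_f=0$, then \eqref{eq_fourier} gives $S_b=0$ for all $b$. Integrate $S_b(x)$ against a test function of $b$. The result is continuous in $x$ and zero almost everywhere, so it vanishes at $x=0$. This says that $f=0$.
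\end{proof}

The last lemma is a form of the usual description of logarithmic forms by partial fractions; compare~\cite{BV}.

\begin{lemma}\label{lem_partial}
Let $E$ be a finite set of pairwise nonproportional linear forms on $V$. Let $R$ be a homogeneous rational function of degree $-n$ whose poles lie on their kernels, and suppose that $\ord_XR\geq-\operatorname{codim}X$ for all subspaces $X$. Then $R$ is a linear combination of functions $1/(\lambda_1\cdots\lambda_n)$, with $\lambda_1,\dots,\lambda_n\in E$ linearly independent.
\end{lemma}

\begin{proof}
We use induction on $n$ and on $|E|$. The case $n=0$ is clear, and if $n>0$ and $E=\varnothing$ then $R=0$. Otherwise let $\lambda\in E$ and $H=\ker\lambda$. Since $\ord_HR\geq-1$, we can write $\lambda R=A/D$, where $A$ is a polynomial and $D$ is a product of other forms of $E$. Let $X\subset H$. Restriction to $H$ does not change $\ord_XD$ and does not decrease $\ord_XA$. So $(\lambda R)|_H$ satisfies the hypotheses on $H$, and is the restriction of a linear combination $R'$ of functions $1/(\lambda_2\cdots\lambda_n)$, with $\lambda,\lambda_2,\dots,\lambda_n\in E$ independent. The function $R-R'/\lambda$ has no pole on $H$, and satisfies the hypotheses for $E\setminus\{\lambda\}$.
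\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_weights}]
By Lemmas~\ref{lem_fourier} and~\ref{lem_partial}, the map $f\mapsto R_f$ is a linear injection from $\Lf(G)$ to $\Rf(\Phi)$, and \eqref{eq_value} holds. By Lemma~\ref{lem_exist}, we have $f_\sigma\in\Lf(G)$. Away from the mirrors, the Fourier transform of $\epsilon_1\cdots\epsilon_n\one_{C_{\epsilon\sigma}}$ is $i^{-n}R_\sigma$ for every $\epsilon$. The numbers $\gamma_{\epsilon\sigma}$ add up to $1$, so $R_{f_\sigma}=R_\sigma$. Hence the map is onto and the $f_\sigma$ span $\Lf(G)$.
\end{proof}

\begin{remark}\label{rem_descent}
Let $W$ be any finite Coxeter group of rank $n$, and let $\sigma$ be its basis of simple pseudo-roots. For $S\subset\{1,\dots,n\}$, let $C_S$ be the cone obtained by negating the $\alpha_j$ with $j\in S$, and let $\beta(S)$ be the number of elements of $W$ with descent set $S$. If $a=-b$ lies in the fundamental chamber, then $D^\xi$ is the Lawrence--Varchenko decomposition of $\Pi_b$. So for every $W$-stable convex body $K$ with $0\in K+a$ we obtain
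\[\sum_S(-1)^{|S|}\beta(S)\Vol\big(C_S\cap(K+a)\big)=\Vol(\conv(Wa)).\]
\end{remark}

\begin{remark}
The sign function of a Coxeter arrangement transforms by the determinant. If it is admissible, it therefore corresponds to a nonzero $W$-invariant class in $H^n(M;\C)$. Such a class exists exactly when $-\id\in W$; see~\cite{FV,DPR}. This gives a topological meaning to the hypothesis of Theorem~\ref{thm_EMR}.
\end{remark}

\section{The converse of the higher-dimensional pizza theorem}\label{sec_arr}

We keep the notation $G$, $W$ and $\Phi$. For a subspace $U$, let $W_U\subset W$ be the Coxeter group of $\Phi\cap U$.

\begin{theorem}\label{thm_arr}
The weight $f_\Hf$ is $G$-admissible if and only if $V=V_1\oplus\cdots\oplus V_s$ is an orthogonal sum and $\Hf=\Hf_1\times\cdots\times\Hf_s$, where each $\Hf_j$ is an arrangement in $V_j$ of one of two kinds:
\begin{itemize}
\item[(A)] an irreducible Coxeter arrangement whose unit normals lie in $\Phi$ and whose Coxeter group contains $-\id_{V_j}$;
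\item[(B)] an arrangement of an even number of lines of $\Phi$ in a plane $V_j$, satisfying \eqref{eq_balanced}.
\end{itemize}
The arrangement $\Hf$ shares every $G$-stable convex body fairly if and only if, in addition, some factor is of kind \textup{(A)} and of rank at least $2$, or is of kind \textup{(B)} and satisfies \eqref{eq_moment}.
\end{theorem}

Theorem~\ref{thm_intro_arr} is the case of a single factor. Suppose that a factor is of kind (B) and that $V_j$ contains $m$ lines of $\Phi$. Then \eqref{eq_balanced} makes $\pi/2$ a multiple of $\pi/m$, so $m$ is even. Hence for both kinds
\begin{equation}\label{eq_both}
\text{the unit normals of $\Hf_j$ lie in $\Phi$, and $W_{V_j}$ contains $-\id_{V_j}$.}
\end{equation}

\begin{lemma}\label{lem_hered}
Suppose that $f_\Hf\in\Lf(G)$, and let $\Psi$ be the set of unit normals of $\Hf$. Then $\Psi$ spans $V$, and for each $\alpha\in\Psi$ the weight $f_{\Hf_\alpha}$ on $\alpha^\perp$ is $W_{\alpha^\perp}$-admissible.
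\end{lemma}

\begin{proof}
If $v\neq0$ is orthogonal to $\Psi$, then $(v,\xi)\hat f_\Hf=0$. So $R_{f_\Hf}=0$, which contradicts Lemma~\ref{lem_fourier}(iv).

The jump of $f_\sigma$ across $\alpha^\perp$ is zero unless this hyperplane is spanned by a subfamily $\sigma'$ of $\sigma$. In that case it is $\pm f_{\sigma'}$, because the two numbers $\gamma_{\epsilon\sigma}$ for which $\epsilon$ extends a given $\epsilon'$ add up to $\gamma_{\epsilon'\sigma'}$. Now apply Theorem~\ref{thm_weights} in $V$ and in $\alpha^\perp$.
\end{proof}

\begin{lemma}\label{lem_closed}
Let $\Theta$ be an irreducible pseudo-root system of rank $n\geq3$ in $V$. Let $\Psi=-\Psi$ be a subset that lies in no proper subsystem. Suppose that, for every $\alpha\in\Psi$, the set $\Psi_\alpha$ is a subsystem of $\Theta$ whose Coxeter group contains $-\id_{\alpha^\perp}$. Then $\Psi=\Theta$.
\end{lemma}

\begin{proof}
The set $\Psi$ is connected and spans $V$. A plane containing exactly two lines of $\Psi$ contains two perpendicular lines of $\Theta$, so it is not of type $A_2$. This gives the first of the following facts, and the second is the definition of $\Psi_\alpha$.
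\begin{itemize}
\item[(1)] If $\alpha,\beta\in\Psi$ are orthogonal or span a plane of type $A_2$, then $s_\alpha\beta\in\Psi$.
\item[(2)] If $\alpha\in\Psi$ and $\beta\in\Theta$ span a plane of type $A_1^2$, then $\beta\in\Psi_\alpha$ if and only if $\beta\in\Psi$.
\end{itemize}
In types $A$, $D$ and $E$, fact (1) shows that $\Psi$ is a subsystem, and we are done. In types $B_n$ and $F_4$ we call pseudo-roots long or short as in the crystallographic system. By (1), the sets $\Psi_l$ and $\Psi_s$ of long and of short elements of $\Psi$ are subsystems.

\emph{Type $B_n$.} The long lines are spanned by the $e_j\pm e_k$ and the short lines by the $e_j$. Since $\Psi$ is connected and spans $V$, the subsystem $\Psi_l$ is of type $A_{n-1}$ or $D_n$. It has one line in each coordinate plane in the first case, and two in the second. Let $\alpha\in\Psi_l$ lie in the coordinate plane $\pi$. The only line of $\Theta\cap\alpha^\perp$ that is not orthogonal to $\pi$ is $\pi\cap\alpha^\perp$. As $\Psi_\alpha$ spans $\alpha^\perp$, this is a line of $\Psi_\alpha$, so $\pi$ contains an even number of lines of $\Psi$. In type $A_{n-1}$ this means that $\Psi$ contains exactly one of $e_j$ and $e_k$ for every pair, which is impossible for $n\geq3$. In type $D_n$ it means that $\Psi$ contains all or none of the $e_j$. Hence $\Psi=\Theta$.

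\emph{Type $F_4$.} The long pseudo-roots form a system of type $D_4$, and so do the short ones. If the lines of $\Psi_l$, or those of $\Psi_s$, were pairwise orthogonal, then $\Psi$ would lie in a subsystem of type $B_4$. So each of $\Psi_l$ and $\Psi_s$ is of type $A_2$, $A_3$ or $D_4$.

Let $\alpha\in\Psi_l$. The system $\Theta\cap\alpha^\perp$ is of type $B_3$ and has six short lines. Its subsystems containing $-\id$ are of types $A_1^3$, $B_2\times A_1$ and $B_3$, and have $0$, $2$ or $6$ short lines. By (2), the vector $\alpha$ is therefore orthogonal to an even number of lines of $\Psi_s$.

Recall that the orthogonal complement of a short $A_2$ is a long $A_2$, and conversely. Suppose that $\Psi_s$ is of type $A_2$. Each of its three lines is orthogonal to six long lines, three of which are common to all. This accounts for all $3+3\cdot3=12$ long lines, and each is orthogonal to one or three lines of $\Psi_s$, a contradiction. Suppose that $\Psi_s$ is of type $A_3$. It then consists of the short pseudo-roots orthogonal to some long $\alpha_0$. A long line at angle $\pi/3$ to $\alpha_0$ is orthogonal to exactly three lines of $\Psi_s$, so it is not a line of $\Psi_l$. The lines of $\Psi_l$ are then pairwise orthogonal, again a contradiction. So $\Psi_s$ is of type $D_4$, and by symmetry so is $\Psi_l$.

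\emph{Type $H_3$.} In types $H_3$ and $H_4$, fact (2) gives $\Psi_\alpha=\Psi\cap\alpha^\perp$. The fifteen lines of $H_3$ form five orthogonal frames, and $\Psi$ is a union of at least two of them. The three lines of a plane of type $A_2$ lie in distinct frames. The Coxeter group permutes the frames through the alternating group, which is $3$-transitive, so every triple of frames arises in this way. By (1), the set $\Psi$ contains all five frames.

\emph{Type $H_4$.} Each $\Theta\cap\alpha^\perp$ is of type $H_3$, and the orthogonal complement of a plane spanned by pseudo-roots is a plane of the same type. For $\alpha\in\Psi$, the set $\Psi\cap\alpha^\perp$ is either a frame or all of $\Theta\cap\alpha^\perp$. In the second case we call $\alpha$ \emph{full}.

Some $\alpha,\beta\in\Psi$ span a plane $\pi$ of type $I_2(5)$, since otherwise (1) would make $\Psi$ a proper subsystem. The five lines of $\Theta\cap\pi^\perp$ lie in distinct frames of $\Theta\cap\alpha^\perp$, so there is some $\delta\in\Psi\cap\pi^\perp$. It is full, because $\delta^\perp$ contains $\alpha$ and $\beta$. Next, suppose that $\delta$ is full and that $\delta'\in\Psi$ is neither parallel nor orthogonal to $\delta$. Then $\delta^\perp\cap\delta'^\perp$ contains nonorthogonal lines of $\Psi$, so $\delta'$ is full. By connectedness, every element of $\Psi$ is full. Any two pseudo-roots are orthogonal to a common third one, so $\Psi=\Theta$.
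\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_arr}]
Suppose first that $\Hf$ is a product of factors of kinds (A) and (B). By Theorem~\ref{thm_EMR} and Lemma~\ref{lem_sym}, each $f_{\Hf_j}$ is $W_{V_j}$-admissible. For the group $\prod_jW_{V_j}\subset G$, the function $S_b$ and the polytope $\Pi_b$ are the products of those of the factors. By Lemma~\ref{lem_fold}, the weight $f_\Hf$ is admissible, and its pizza quantity is the product of those of the factors. These are polynomials in $a$, so the product vanishes identically if and only if one of them does. This gives the condition in the last sentence of the theorem. Since an arrangement that shares all $G$-stable convex bodies fairly is admissible, it remains to show that admissible arrangements have the stated form.

Let $f_\Hf\in\Lf(G)$. By Lemma~\ref{lem_hered}, the set $\Psi$ spans $V$, so its connected components decompose $\Hf$ as an orthogonal product. We show by induction on $n$ that each of these factors is of kind (A) or (B).

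If $n=1$, then $\Phi\neq\varnothing$ by Theorem~\ref{thm_weights}, and $\Hf$ is of kind (A). Let $n=2$. Each $f_\sigma$ is even and jumps only across lines of $\Phi$. It has mean zero on the circle, as it gives a sector of angle $\theta$ the weight $\pm(\pi-\theta)/2\pi$. By Theorem~\ref{thm_weights}, the weight $f_\Hf$ has the same three properties, so $\Hf$ is of kind (B). If $\Psi$ is not connected, then its two components are of kind (A).

Let $n\geq3$. By Lemma~\ref{lem_hered}, the induction hypothesis applies to every $\Hf_\alpha$. If $\Psi$ is not connected, then each of its components is also a component of $\Psi_\alpha$ for any $\alpha$ in another component, and we are done.

Assume that $\Psi$ is connected. By \eqref{eq_both}, for every $\alpha\in\Psi$ we have $\Psi_\alpha\subset\Phi$ and $-s_\alpha\in W$. So the set $\Phi'$ of pseudo-roots of the finite group $\pm W$ contains $\Phi$ and $\Psi$. It is irreducible of rank $n$, so any plane contains at most five of its lines. A factor of kind (B) of $\Hf_\alpha$ therefore consists of two perpendicular lines or of four equally spaced lines. Hence $\Psi_\alpha$ is a pseudo-root system whose Coxeter group contains $-\id_{\alpha^\perp}$.

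Let $\Theta$ be the smallest subsystem of $\Phi'$ containing $\Psi$. It is irreducible of rank $n$. If $\beta\in\Psi_\alpha$, then the plane $\R\alpha+\R\beta$ contains two or four lines of $\Phi'$. It contains at least two lines of $\Theta$, hence two or four, so $\beta\in\Theta$. Lemma~\ref{lem_closed} now gives $\Psi=\Theta$. Thus $\Hf$ is a Coxeter arrangement, and its Coxeter group contains $s_\alpha$ and $-s_\alpha$, hence $-\id_V$. Finally, given $\beta\in\Psi$, choose $\alpha\in\Psi_\beta\subset\Psi$. Then $\beta\in\Psi_\alpha\subset\Phi$. So $\Hf$ is of kind (A).
\end{proof}

\section{Polynomial involutions of the plane}\label{sec_inv}

We use the notation $u_j$, $s_j$, $t_j$ of Section~\ref{sec_plane} for three distinct directions in $\R^2$. Nothing in this section depends on the earlier results.

\begin{theorem}\label{thm_inv}
Let $M_1$, $M_2$, $M_3$ be real polynomials of degree at least $2$. Then no convex body is stable by all three involutions $\tau_j(x)=x+2(M_j(t_j(x))-s_j(x))u_j$.
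\end{theorem}

We extend the $\tau_j$ to $\C^2$ and let $\Gamma$ be the group of products of an even number of them. Its elements have Jacobian determinant $1$. The first lemma belongs to the theory of Friedland and Milnor~\cite{FM}, and has a short direct proof.

\begin{lemma}\label{lem_free}
The group $\Gamma$ is free of rank $2$, and each of its nontrivial elements has finitely many fixed points in $\C^2$.
\end{lemma}

\begin{proof}
Let $U_j=\{x\in\C^2:\|x\|>R,\ |t_j(x)|<\varepsilon\|x\|\}$, with $\varepsilon$ so small that these sets are disjoint. Let $R$ be large. If $\|x\|>R$ and $x\notin U_j$, then $\|\tau_j(x)\|\geq c\|x\|^2$ for a constant $c>0$, while $t_j(\tau_j(x))=t_j(x)$. So $\tau_j(x)\in U_j$ and $\|\tau_j(x)\|>\|x\|$.

Hence a word $w=\tau_{j_m}\cdots\tau_{j_1}$ with distinct consecutive letters increases the norm of every $x\notin U_{j_1}$ with $\|x\|>R$. The $\tau_j$ therefore generate the free product of three groups of order $2$, whose even subgroup is free of rank $2$. A nontrivial element of $\Gamma$ is conjugate in this free product to such a word with $j_1\neq j_m$. A fixed point of $w$ of norm greater than $R$ would lie in $U_{j_1}$, and also in $U_{j_m}$ because $w^{-1}$ fixes it. So the fixed points form a bounded algebraic subset of $\C^2$, which is finite.
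\end{proof}

The next lemma adapts to convex curves the arguments of Denjoy and Sacksteder for groups acting on the circle; see~\cite{Nav}. We use H\"older's theorem: a group acting freely on the line or on the circle by orientation-preserving homeomorphisms is abelian~\cite[Section~2.2]{Nav}.

\begin{lemma}\label{lem_saddle}
Suppose that $\Gamma$ preserves a convex body with boundary $Y$. Then there are noncommuting elements $w,w'\in\Gamma$ and a nondegenerate arc $I\subset Y$ such that each of $w$ and $w'$ has a saddle fixed point that attracts all of $I$.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts on the circle $Y$ preserving the orientation. Let $Z\subset Y$ be the set of points with nontrivial stabilizer. By H\"older's theorem, $Z$ is nonempty. It is even infinite, for otherwise a subgroup of finite index would fix $Z$ pointwise and act freely on a component of $Y\setminus Z$.

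We claim that there are $g,h\in\Gamma$, a component $J$ of $Y\setminus\Fix(h)$ and an endpoint $p$ of $J$ such that $g(p)\in J$. Take $h\neq1$ with a fixed point in $Y$. By Lemma~\ref{lem_free}, some $h'\neq1$ fixes a point $p'\in Y\setminus\Fix(h)$. Let $J=(p,q)$ be the component containing $p'$. If $h'(p)\neq p$, then $h'$ or its inverse sends $p$ into $(p,p')$, and we take this element for $g$. If $h'(p)=p$, let $p''\in(p,p']$ be the next fixed point of $h'$. Then $h$ or its inverse sends $p''$ into $(p,p'')$, and the claim holds for $h'$, the component $(p,p'')$ and its endpoint $p''$.

Note that $g$ and $h$ do not commute, since $g$ does not preserve $\Fix(h)$. Replacing $h$ by its inverse if necessary, we assume that it moves the points of $J$ towards the end $p$. Let $I\subset J\cup\{p\}$ be a closed arc at this end, so short that $g(I)\subset J$. Put $w_m=h^mg$. The arcs $w_m(I)$ shrink to $p$ and lie in $I$ for large $m$. Moreover, each point of $Y$ lies in a bounded number of them, because $h|_J$ is conjugate to a translation of $\R$.

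Let $e(x)$ be the forward unit tangent vector of $Y$ at $x$. For $w\in\Gamma$, the forward derivative of $w|_Y$ with respect to arc length is $d_w(x)=\|Dw_x\,e(x)\|$. By convexity $e$ has bounded variation, and hence so does $\log d_h$. The chain rule gives
\[\log d_{w_m}(x)=\log d_g(x)+\sum_{k<m}\log d_h(w_k(x)).\]
By the bounded overlap of the arcs $w_k(I)$, the oscillation of $\log d_{w_m}$ on $I$ is bounded independently of $m$. The integral of $d_{w_m}$ over $I$ is the length of $w_m(I)$, which tends to $0$. So for large $m$ we have $d_{w_m}\leq1/2$ on $I$, and $w_m$ has a fixed point $p_m\in I$ that attracts all of $I$. The vector $e(p_m)$ is an eigenvector of the differential of $w_m$, with eigenvalue in $(0,1/2]$. The determinant is $1$, so $p_m$ is a saddle. We take $w=w_m$ and $w'=w_{m+1}$, which generate the same group as $g$ and $h$.
\end{proof}

The idea of the last lemma comes from Ushiki's theorem that entire maps have no saddle connections~\cite{Ush}.

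\begin{lemma}\label{lem_curves}
Let $\phi,\psi:\C\to\C^2$ be injective holomorphic immersions whose images have uncountably many common points. Then $\phi=\psi\circ\vartheta$ for an affine bijection $\vartheta$ of $\C$.
\end{lemma}

\begin{proof}
The set $\{(z,z'):\phi(z)=\psi(z')\}$ is closed and uncountable, so its nonisolated points form a nonempty closed set $E$. Two germs of smooth complex curves with a nonisolated intersection coincide. Hence $E$ is the graph of an injective holomorphic function $\vartheta$ on an open set $\Omega\subset\C$. As $E$ is closed, $\vartheta$ tends to $\infty$ at every boundary point of $\Omega$ in $\C$. Extend it by $\infty$ outside $\Omega$.

Rad\'o's theorem states that a continuous function that is holomorphic away from its zeros is holomorphic. Applied locally to $1/\vartheta$, it shows that $\vartheta$ is meromorphic on $\C$. It takes each finite value at most once, so it is a M\"obius transformation. If it had a pole in $\C$, it would have a finite limit at infinity, and $\phi=\psi\circ\vartheta$ would be bounded. This contradicts Liouville's theorem, so $\vartheta$ is affine.
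\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_inv}]
Suppose that such a body exists, and take $w$, $w'$ and $I$ from Lemma~\ref{lem_saddle}. We use the complex stable manifold theorem~\cite[Chapter~6]{MNTU}: the set of points attracted by a saddle fixed point of a holomorphic automorphism of $\C^2$ is the image of an injective holomorphic immersion of $\C$, and the automorphism acts linearly on the parameter.

The stable manifolds of the two saddles both contain $I$. By Lemma~\ref{lem_curves} they are the same curve, and the group $\langle w,w'\rangle$ acts on it by affine maps of $\C$. This action is faithful by Lemma~\ref{lem_free}. So $\langle w,w'\rangle$ is a solvable subgroup of a free group, and is therefore cyclic. But $w$ and $w'$ do not commute.
\end{proof}

\end{document}
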